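\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={$(\roman*)$},leftmargin=*}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hA}{\widehat{A}}

\title{On the solvability index of special Jordan and alternative nil algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be a special Jordan algebra satisfying $x^n=0$ over a field of characteristic zero.
Zel'manov and Skosyrskii proved that $J$ is solvable.
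We show that its solvability index is at most $3\log_2 n+9$, which is the correct order of magnitude.
More precisely, in any associative envelope of $J$, the squares of the elements of $J$ generate a nilpotent ideal of index at most $104n^3$.
It follows that Zhevlakov's quadratic bound for the solvability index of alternative nil algebras can be replaced by a logarithmic one.

The proof rests on a factorization of tetrads through a module of differentials over a commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

The nilpotency of associative algebras satisfying $x^n=0$, over a field in which $n!\neq0$, is due to Dubnov and Ivanov (\cite{DI43}), Nagata (\cite{Nag52}), and Higman (\cite{Hig56}).
Write $d(n)$ for the largest nilpotency index of such an algebra over the given field.
Higman showed that $d(n)\leq 2^n-1$.
In characteristic zero the true growth is polynomial: Razmyslov (\cite{Raz74}) deduced $d(n)\leq n^2$ from the trace identities of matrices, and Kuzmin (\cite{Kuz75}) showed that $d(n)\geq n(n+1)/2$ (see \cite{Goe26} for a recent improvement of the upper bound to $n^2-2$, for $n\geq3$).
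Alternative and Jordan nil algebras of bounded index need not be nilpotent, and for them the expected conclusion is solvability (see \cite{ZSSS82}).

The problem considered here is the quantitative one. How does the solvability index grow with $n$, and does Razmyslov's polynomial bound have a counterpart for these algebras?

Fix $n\geq2$ and a field $F$ in which $(2n)!\neq0$.
Let $A$ be an associative $F$-algebra, not necessarily unital, and put $x\circ y=\frac12(xy+yx)$.
A subspace $J\subset A$ closed under $\circ$ is a \textit{special Jordan algebra}, and $A$ is an \textit{envelope} of $J$ if it is generated by $J$.
The \textit{solvability index} of $J$ is the least $s$ with $J^{(s)}=0$, where
\[J^{(0)}=J,\qquad J^{(s+1)}=J^{(s)}\circ J^{(s)}.\]
The solvability index of an alternative algebra is defined in the same way, using its own product.

Zhevlakov (\cite{Zhe62}, \cite[Chapter 6]{ZSSS82}) proved that an alternative $F$-algebra satisfying $x^n=0$ is solvable of index at most $n(n+1)/2$.
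Zel'manov and Skosyrskii (\cite{ZS83}) proved that a special Jordan $F$-algebra satisfying $x^n=0$ is solvable.
Zel'manov (\cite{Zel89}) later removed the assumption of speciality in characteristic zero.
In the associative case, Razmyslov's theorem gives a solvability index of order $\log n$.
To our knowledge, no bound sublinear in $n$ was known for either alternative or special Jordan algebras.
We prove the following, with no restriction on the number of generators.

\begin{thm}\label{thm_main}
Let $J$ be a special Jordan algebra satisfying $x^n=0$, let $A$ be an envelope of $J$, and let $I$ be the ideal of $A$ generated by $\{x^2\mid x\in J\}$.
Then
\[I^{26n\cdot d(2n)}=0.\]
In particular, $I^{104n^3}=0$ if $F$ has characteristic zero.
\end{thm}

This determines the order of growth of the solvability index in both classes.

\begin{cor}\label{cor_index}
Let $F$ have characteristic zero.
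Let $s_{\mathrm{Jor}}(n)$ and $s_{\mathrm{alt}}(n)$ be the largest solvability indices of special Jordan algebras and of alternative algebras satisfying $x^n=0$.
Then
\begin{align*}
2\log_2n-5&\leq s_{\mathrm{Jor}}(n)\leq 3\log_2n+9,\\
2\log_2n-5&\leq s_{\mathrm{alt}}(n)\leq 6\log_2n+18.
\end{align*}
\end{cor}

\begin{remark}
The envelope itself need not be nilpotent: take for $J$ an infinite dimensional vector space inside its exterior algebra.
Since $A/I$ is a quotient of a non-unital exterior algebra, Theorem \ref{thm_main} says that this is the only obstruction, up to a nilpotent ideal.
The lower bound in Corollary \ref{cor_index} shows that the exponent $3$ in $104n^3$ cannot be lowered below $2$.
We do not determine the best exponent, and we do not treat exceptional Jordan algebras.
\end{remark}

Let us describe the obstacle to deducing Theorem \ref{thm_main} from the associative theorem.
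We may assume that $A$ has an involution fixing $J$ pointwise.
If every symmetric element of $A$ belonged to $J$, a short argument would show that $A$ satisfies $w^{2n}=0$.
The symmetric elements of
\[A_3=J+JJ+JJJ\]
do belong to $J$, but the \textit{tetrads} $x_1x_2x_3x_4+x_4x_3x_2x_1$, with $x_i\in J$, in general do not.
By Cohn's theorem (\cite{Coh54}), they are the only source of the discrepancy.
Zel'manov (\cite{Zel83}, see also \cite{MZ88}) discovered ideals that \textit{eat} tetrads, meaning that a tetrad with one entry in the ideal lies in $J$.
We use this idea, but we need such an ideal to be large, with explicit control of the quotient.
Write $\hA=F\oplus A$ for the unital hull of $A$.

\begin{prop}\label{prop_eater}
In the setting of Theorem \ref{thm_main}, there is an ideal $T$ of $J$ such that
\[TA_3\subset A_3\qquad\text{and}\qquad I^{26n}\subset\hA T.\]
\end{prop}

Proposition \ref{prop_eater} is proven in Section $3$.
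It comes from Theorem \ref{thm_factorization}, which expresses products of four elements, modulo $A_3$, through a module over a commutative ring of formal traces.
No structure theory of Jordan algebras is needed.

\section{A factorization theorem for tetrads}

From now on, $J$ is a special Jordan algebra with envelope $A$.
The identity $x^n=0$ is assumed only where stated.
For subspaces $V,V'\subset A$, we write $VV'$ and $V\circ V'$ for the spans of the corresponding products, and $V^m$ always denotes an associative power.
We put
\[U=J\circ J.\]
This is the span of the squares, and it is an ideal of $J$.
For $x\in J$, let $R_x$ be the operator $y\mapsto x\circ y$ on $J$.
Expanding in $A$ gives
\begin{equation}\label{eq_inner}
[R_x,R_y]z=\tfrac14[[x,y],z].
\end{equation}
Hence $[R_x,R_y]$ is a derivation of $J$, and $[R_x,R_{x^2}]=0$.

\subsection{A module of differentials}

Let $S=\bigoplus_{m\geq0}S^m$ be the symmetric algebra of the vector space $J$.
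Let $\tau:J\to S^1$ be the canonical isomorphism, and let $\m$ be the ideal generated by $\tau(J)$.

\begin{defn}
Let $M$ be the quotient of $S\otimes_FJ$ by the $S$-submodule generated by the elements
\begin{equation}\label{eq_relations}
1\otimes y^2-2\tau(y)\otimes y,\qquad y\in J.
\end{equation}
We write $\delta y$ for the class of $1\otimes y$.
\end{defn}

The elements $\delta y$ generate $M$, and linearizing \eqref{eq_relations} gives the Leibniz rule
\begin{equation}\label{eq_leibniz}
\delta(x\circ y)=\tau(x)\delta y+\tau(y)\delta x.
\end{equation}
In particular, $\delta U\subset\m M$.
For $x,y,w\in J$, define elements of $\m$ by
\begin{align*}
q(x,y)&=\tau(x\circ y)-\tau(x)\tau(y),\\
r(x,y;w)&=q(x\circ y,w)-\tau(x)q(y,w)-\tau(y)q(x,w).
\end{align*}
Both are symmetric in $x$ and $y$.

\begin{exmp}
Let $J$ be the algebra of $2\times2$ matrices.
The rule \eqref{eq_leibniz} holds if we specialize $\tau(x)$ to $\frac12\mathrm{Tr}(x)$ and $\delta x$ to the traceless part of $x$.
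Under this specialization, $4r(x,y;w)$ becomes
\begin{align*}
&\mathrm{Tr}(x)\mathrm{Tr}(y)\mathrm{Tr}(w)-\mathrm{Tr}(xy)\mathrm{Tr}(w)-\mathrm{Tr}(xw)\mathrm{Tr}(y)-\mathrm{Tr}(yw)\mathrm{Tr}(x)\\
&\qquad+\mathrm{Tr}(xyw)+\mathrm{Tr}(yxw).
\end{align*}
Its vanishing is the identity that defines a $2$-dimensional pseudocharacter (\cite{Tay91}).
\end{exmp}

For a general $J$, a weak form of this identity survives on $M$.

\begin{lem}\label{lem_three_term}
For all $x,y,z,w\in J$,
\[r(x,y;w)\,\delta z+r(y,z;w)\,\delta x+r(z,x;w)\,\delta y=0.\]
\end{lem}
\begin{proof}
By \eqref{eq_leibniz}, for all $a,b\in J$,
\[\delta\big((a\circ w)\circ b-a\circ(w\circ b)\big)=q(a,w)\,\delta b-q(b,w)\,\delta a.\]
For $a=x^2$ and $b=x$, the left side is zero and the right side is $r(x,x;w)\,\delta x$.
The full linearization of $r(x,x;w)\,\delta x=0$ in $x$ is twice the stated identity.
\end{proof}

We use the $\m$-adic filtration of $M$ to filter $J$.

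\begin{defn}
For $k\geq0$, let $\fa_k=\{f\in S\mid fM\subset\m^kM\}$, and let $N_k$ be the space of all $v\in J$ such that
\[\delta v\in\m^kM,\qquad \tau(v)\in\fa_k,\qquad \tau(v\circ y)\in\fa_k\ \text{ for all }y\in J.\]
\end{defn}

Each $\fa_k$ is an ideal of $S$, and $\m\fa_k\subset\fa_{k+1}$.
We have $N_0=J$ and $U\subset N_1$.
For $v\in N_k$ and $b,c\in J$, the definitions give
\begin{equation}\label{eq_congruence}
q(v,b)\in\fa_k,\qquad r(v,b;c)\equiv\tau\big((v\circ b)\circ c\big)\pmod{\fa_k}.
\end{equation}

\begin{lem}\label{lem_ideal}
Each $N_k$ is an ideal of $J$.
\end{lem}
\begin{proof}
We first check that $N_k$ is stable under every derivation $D$ of $J$.
Extend $D$ to a derivation of $S$ by $D\tau(x)=\tau(Dx)$, and let it act on $S\otimes J$ by $D(f\otimes y)=Df\otimes y+f\otimes Dy$.
By \eqref{eq_leibniz}, this action preserves the submodule generated by \eqref{eq_relations}, so it descends to $M$.
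It preserves $\m^kM$.
It also preserves $\fa_k$, because $(Df)\mu=D(f\mu)-fD\mu$ for $f\in S$ and $\mu\in M$.
The formulas
\[\delta(Dv)=D\delta v,\qquad\tau(Dv)=D\tau(v),\qquad\tau(Dv\circ y)=D\tau(v\circ y)-\tau(v\circ Dy)\]
now show that $DN_k\subset N_k$.

Let $v\in N_k$ and $b\in J$.
Then $\delta(v\circ b)\in\m^kM$ by \eqref{eq_leibniz}, and $\tau(v\circ b)\in\fa_k$ by definition.
It remains to prove that the trilinear map
\[\Phi:J\times J\times J\to M/\m^kM,\qquad\Phi(a,b,c)=\tau\big((v\circ b)\circ c\big)\,\delta a,\]
is zero.
It is symmetric in $b$ and $c$, since
\[(v\circ b)\circ c-(v\circ c)\circ b=[R_c,R_b]v\in N_k.\]
By Lemma \ref{lem_three_term},
\[r(v,b;c)\,\delta a+r(v,a;c)\,\delta b=-r(a,b;c)\,\delta v\in\m^kM.\]
Together with \eqref{eq_congruence}, this shows that $\Phi$ is skew-symmetric in $a$ and $b$.
Therefore $\Phi(a,b,c)=-\Phi(b,c,a)$.
Applying this three times gives $\Phi=-\Phi$.
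\end{proof}

The filtration is useful because two multiplications by squares move an element one step down it.

\begin{prop}\label{prop_gain}
For every $k\geq0$, we have $(N_k\circ U)\circ U\subset N_{k+1}$.
\end{prop}
\begin{proof}
We claim that
\begin{equation}\label{eq_q_gain}
q(v\circ u,y)\in\fa_{k+1}\qquad\text{for all }v\in N_k,\ u\in U,\ y\in J.
\end{equation}
Indeed, for $a\in J$, Lemma \ref{lem_three_term} gives
\[r(v,u;y)\,\delta a=-r(u,a;y)\,\delta v-r(v,a;y)\,\delta u.\]
The first term on the right lies in $\m\cdot\m^kM$.
In the second, $\delta u\in\m M$, and $r(v,a;y)\in\fa_k$ by \eqref{eq_congruence} and Lemma \ref{lem_ideal}.
Hence $r(v,u;y)\in\fa_{k+1}$.
Now
\[q(v\circ u,y)=r(v,u;y)+\tau(v)q(u,y)+\tau(u)q(v,y),\]
and the last two terms lie in $\m\fa_k$.
This proves \eqref{eq_q_gain}.

Let $v\in N_k$ and $u,u'\in U$.
Put $w=v\circ u$ and $p=w\circ u'$.
Since $w\in N_k$,
\[\delta p=\tau(w)\delta u'+\tau(u')\delta w\in\m^{k+1}M.\]
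By \eqref{eq_q_gain} for the pair $v,u$,
\[\tau(p)=q(v\circ u,u')+\tau(w)\tau(u')\in\fa_{k+1}.\]
By \eqref{eq_q_gain} for the pair $w,u'$, we then have, for every $y\in J$,
\[\tau(p\circ y)=q(w\circ u',y)+\tau(p)\tau(y)\in\fa_{k+1}.\]
Thus $p\in N_{k+1}$.
\end{proof}

\subsection{A factorization theorem}

Consider the $4$-linear map
\[\omega:J\times J\times J\times J\to A/A_3,\qquad\omega(x_1,x_2,x_3,x_4)=x_1x_2x_3x_4+A_3.\]
It vanishes when two adjacent arguments are equal, so it is alternating.
Since $x^3=x\circ x^2\in J$, it also satisfies
\begin{equation}\label{eq_cyclic}
\omega(x^2,x,b,c)=0.
\end{equation}
These two properties force the multiplication operators to commute inside $\omega$, in the following sense.

\begin{lem}\label{lem_commute}
Let $x,y,b,c\in J$.
\begin{enumerate}
\item We have
\begin{align*}
\omega(x^2,y,b,c)&=2\omega(x,y,R_xb,c)=2\omega(x,y,b,R_xc),\\
\omega(x,y^2,b,c)&=2\omega(x,y,R_yb,c)=2\omega(x,y,b,R_yc).
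\end{align*}
\item If $G$ is a product of copies of $R_x$ and $R_y$, then $\omega(x,y,Gb,c)$ does not depend on the order of the factors of $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Linearizing \eqref{eq_cyclic} once in $x$ gives $\omega(x^2,y,b,c)=2\omega(x,R_xy,b,c)$.
The left side is alternating in $y,b,c$, so $R_x$ may be moved to either of the last two arguments.
This is the first line of $(i)$.
The second line follows by exchanging $x$ and $y$.

Put $\beta(b,c)=\omega(x,y,b,c)$.
By $(i)$, the operators $R_x$ and $R_y$ are self-adjoint for $\beta$.
Removing the two squares in $\omega(x^2,y^2,b,c)$ in the two possible orders gives
\begin{align*}
\omega(x^2,y^2,b,c)&=2\omega(x,y^2,R_xb,c)=4\beta(R_yR_xb,c),\\
\omega(x^2,y^2,b,c)&=2\omega(x^2,y,R_yb,c)=4\beta(R_xR_yb,c).
\end{align*}
Hence $\beta([R_x,R_y]b,c)=0$ for all $b,c$.
If $G_1,G_2$ are products of copies of $R_x$ and $R_y$, we can move the factors of $G_1$ to the second argument and conclude that $\beta(G_1[R_x,R_y]G_2b,c)=0$.
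This proves $(ii)$.
\end{proof}

\begin{thm}\label{thm_factorization}
Assume that $J$ satisfies $x^n=0$, and fix $b,c\in J$.
There is an $F$-linear map $\sigma:M\to A/A_3$ that vanishes on $\m^{2n}M$ and satisfies
\[\sigma\big(\tau(x)\,\delta y\big)=\omega(x,y,b,c)\qquad\text{for all }x,y\in J.\]
\end{thm}
\begin{proof}
We first define $\sigma$ on $S\otimes J$.
It is zero on $S^m\otimes J$ for $m=0$ and for $m>2n$.
For $1\leq m\leq2n$, set
\[\sigma\big(\tau(x_1)\cdots\tau(x_m)\otimes y\big)=\frac1{(m-1)!}\sum_{\pi}\omega\big(x_{\pi(1)},\,y,\,R_{x_{\pi(2)}}\cdots R_{x_{\pi(m)}}b,\,c\big),\]
where $\pi$ runs over the permutations of $\{1,\dots,m\}$.
In particular,
\begin{equation}\label{eq_sigma}
\sigma\big(\tau(x)^m\otimes y\big)=m\,\omega(x,y,R_x^{m-1}b,c)\qquad(1\leq m\leq 2n).
\end{equation}
Since $(2n)!\neq0$, the powers $\tau(x)^m$ span $S^m$ for $m\leq2n$.

The operator $2R_x$ is the sum of left and right multiplication by $x$ in $A$.
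These commute, and their $n$-th powers vanish, so $R_x^{2n-1}=0$.
By \eqref{eq_sigma}, $\sigma$ vanishes on $S^{2n}\otimes J$, and therefore on $\m^{2n}\otimes J$.

To see that $\sigma$ descends to $M$, we must verify that
\[\sigma(f\otimes y^2)=2\sigma\big(f\tau(y)\otimes y\big)\qquad\text{for all }f\in S,\ y\in J.\]
Both sides vanish for $f\in\m^{2n}$.
They also vanish for $f=1$, because $\omega(y,y,b,c)=0$.
We may therefore take $f=\tau(x)^m$ with $1\leq m<2n$.
In the sum defining $\sigma(\tau(x)^m\tau(y)\otimes y)$, the terms with $y$ in the first argument are zero, and each of the other $m$ positions of $y$ occurs $m!$ times.
Using the two parts of Lemma \ref{lem_commute}, we obtain
\begin{align*}
2\sigma\big(\tau(x)^m\tau(y)\otimes y\big)
&=2\sum_{i=0}^{m-1}\omega(x,y,R_x^iR_yR_x^{m-1-i}b,c)\\
&=2m\,\omega(x,y,R_yR_x^{m-1}b,c)\\
&=m\,\omega(x,y^2,R_x^{m-1}b,c)
=\sigma\big(\tau(x)^m\otimes y^2\big).
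\end{align*}
Thus $\sigma$ is defined on $M$.
The required formula is the case $m=1$ of \eqref{eq_sigma}.
\end{proof}

\begin{cor}\label{cor_eats}
If $J$ satisfies $x^n=0$, then $N_{2n}A_3\subset A_3$.
\end{cor}
\begin{proof}
Let $v\in N_{2n}$ and $a,b,c\in J$.
Since $\delta v\in\m^{2n}M$, Theorem \ref{thm_factorization} gives
\[\omega(v,a,b,c)=-\sigma\big(\tau(a)\,\delta v\big)=0.\]
That is, $vabc\in A_3$.
The products $va$ and $vab$ lie in $A_3$ by definition.
\end{proof}

\section{A large tetrad-eating ideal and the proof of Theorem \ref{thm_main}}

If $V$ is an ideal of $J$, the relation $vx=2v\circ x-xv$ shows that $\hA V=V\hA$.
Hence $\hA V$ is the ideal of $A$ generated by $V$, and
\begin{equation}\label{eq_ideal_power}
(\hA V)^m=\hA V^m.
\end{equation}
For example, $I=\hA U$.
We put $P=U\circ U$.

Two elementary lemmas will convert Proposition \ref{prop_gain} into a statement about associative products.
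They belong to the circle of ideas relating the solvability of a Jordan algebra to the nilpotency of its square (compare \cite{ZS83}), and we prove them in the form that we need.

\begin{lem}\label{lem_absorb}
Let $V,L\subset J$ be subspaces with $L\circ L\subset L$ and $V\circ L\subset V$.
Then $V(L\circ L)\subset\hA(V\circ L)$.
\end{lem}
\begin{proof}
The space $L\circ L$ is spanned by the squares of the elements of $L$.
For $v\in V$ and $x\in L$,
\[vx^2=v\circ x^2+2(v\circ x)\circ x-2x(v\circ x),\]
and each term on the right lies in $\hA(V\circ L)$.
\end{proof}

\begin{lem}\label{lem_thirteen}
We have $I^6\subset\hA P\hA$ and $I^{13}\subset\hA P^2\hA$.
\end{lem}
\begin{proof}
For the first inclusion we pass to $A/\hA P\hA$.
Thus we assume that $U\circ U=0$, and by \eqref{eq_ideal_power} we must show that $U^6=0$.
Let $u,v,w\in U$ and $x,y,z\in J$.
We have $uv=\frac12[u,v]$ and $[R_u,R_v]x=0$, so $uv$ is central in $A$ by \eqref{eq_inner}.
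It follows that
\[(R_xu)v=u(R_xv).\]
Repeated use of this rule gives
\[uv(R_xR_yw)=u(R_xv)(R_yw)=(R_xu)(R_yv)w=u(R_xR_yv)w=uv(R_yR_xw).\]
Consequently, the expression
\[uv(R_zR_xR_yw)=u(R_zv)(R_xR_yw)\]
is symmetric in $z,x$ and in $x,y$, and hence in all three variables.
It vanishes for $x=y=z$, since $2R_x^3=3R_xR_{x^2}-R_{x^3}$ is zero on $U$.
As $3!\neq0$, it vanishes identically.
In other words, $U^2V=0$, where $V=((U\circ J)\circ J)\circ J$.
Three applications of Lemma \ref{lem_absorb} with $L=J$ give $U^4\subset\hA V$.
Since $U^2$ is central,
\[U^6\subset U^2\hA V=\hA U^2V=0.\]

We return to an arbitrary $A$.
Let $B\subset\hA$ be the subalgebra spanned by $1$ and the products of an even number of elements of $J$.
Then $I=\hA U\subset B$, because a square can be counted either as one element of $J$ or as a product of two.
Since $xy=x\circ y+\frac12[x,y]$, the unital algebra $B$ is generated by $U$ and the commutators $[x,y]$ with $x,y\in J$.
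For $p\in P$ and $u\in U$,
\[up=-pu+2u\circ p,\qquad [x,y]p=p[x,y]+4[R_x,R_y]p.\]
Here $u\circ p\in P$, and $[R_x,R_y]p\in P$ because derivations of $J$ preserve $U$ and $P$.
Therefore $BP\subset PB$, and so $PIP\subset P^2B$.
Finally,
\[I^{13}=I^6\,I\,I^6\subset\hA PIP\hA\subset\hA P^2\hA.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_eater}]
Take $T=N_{2n}$.
It is an ideal of $J$ by Lemma \ref{lem_ideal}, and $TA_3\subset A_3$ by Corollary \ref{cor_eats}.

Let $I_k=\hA N_k$, a two-sided ideal of $A$.
Apply Lemma \ref{lem_absorb} with $L=U$, first to $V=N_k$ and then to $V=N_k\circ U$.
Together with Proposition \ref{prop_gain}, this gives
\[N_kP^2\subset\hA(N_k\circ U)P\subset\hA\big((N_k\circ U)\circ U\big)\subset I_{k+1}.\]
By Lemma \ref{lem_thirteen},
\[I_kI^{13}\subset I_k\hA P^2\hA=\hA N_kP^2\hA\subset I_{k+1}.\]
Since $U\subset N_1$, we have $I\subset I_1$, and by induction $I^{13k}\subset I_k$ for all $k\geq1$.
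For $k=2n$, this reads $I^{26n}\subset\hA T$.
\end{proof}

The next lemma passes from the symmetric elements to the whole algebra.
It is an elementary instance of a principle due to Amitsur (\cite{Ami68}).

\begin{lem}\label{lem_involution}
Let $E$ be an associative $F$-algebra with an $F$-linear involution $*$.
If $h^n=0$ for every $h\in E$ with $h^*=h$, then $w^{2n}=0$ for every $w\in E$.
\end{lem}
\begin{proof}
Let $t$ be a central variable, and put $h(t)=t(w+w^*)-t^2ww^*$, so that
\[(1-tw)(1-tw^*)=1-h(t).\]
The polynomial $h(t)^n$ has degree at most $2n$ and vanishes at every element of $F$.
Since $F$ has more than $2n$ elements, $h(t)^n=0$.
In the ring of power series over the unital hull of $E$, we get
\[\sum_{j\geq0}t^jw^j=(1-tw)^{-1}=(1-tw^*)\sum_{j=0}^{n-1}h(t)^j.\]
The right side is a polynomial of degree at most $2n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
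Let $A'$ be the subalgebra of $A\times A^{\mathrm{op}}$ generated by $J'=\{(x,x)\mid x\in J\}$.
Then $J'$ is a special Jordan algebra satisfying $x^n=0$.
The first projection maps the ideal of $A'$ generated by $J'\circ J'$ onto $I$.
Exchanging the two coordinates is an involution of $A'$ that fixes $J'$ pointwise.
Replacing $A$ by $A'$, we may thus assume that $A$ has an involution $*$ fixing $J$ pointwise.

For $x,y,z\in J$, we have $xyx=2x\circ(x\circ y)-x^2\circ y\in J$, and hence $xyz+zyx\in J$.
It follows that $a+a^*\in J$ for all $a\in A_3$.
In particular, every symmetric element of $A_3$ lies in $J$.

Let $T$ be as in Proposition \ref{prop_eater}, and let $E$ be the non-unital subalgebra of $A$ generated by $T$.
It is stable under $*$.
Since $T\subset A_3$ and $TA_3\subset A_3$, we have $E\subset A_3$.
The symmetric elements of $E$ therefore lie in $J$, and by Lemma \ref{lem_involution}, $E$ satisfies $w^{2n}=0$.
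Hence $T^{d(2n)}\subset E^{d(2n)}=0$.
By Proposition \ref{prop_eater} and \eqref{eq_ideal_power},
\[I^{26n\cdot d(2n)}\subset(\hA T)^{d(2n)}=\hA T^{d(2n)}=0.\]
In characteristic zero, $d(2n)\leq4n^2$ by \cite{Raz74}, which gives $I^{104n^3}=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_index}]
By induction, $J^{(s+1)}\subset I^{2^s}$ for all $s\geq0$.
Theorem \ref{thm_main} then gives
\[s_{\mathrm{Jor}}(n)\leq\lceil\log_2(104n^3)\rceil+1\leq3\log_2n+9.\]

Next, let $C$ be an alternative algebra, with derived series $C^{[s]}$, and define $\circ$ on $C$ as before.
We use Artin's theorem that any two elements of an alternative algebra generate an associative subalgebra (\cite[Chapter 2]{ZSSS82}).
The identities
\[x^2y=x^2\circ y+x\circ[x,y],\qquad yx^2=x^2\circ y-x\circ[x,y]\]
show that $C\circ C$ is an ideal of $C$.
In the quotient, $x^2=0$ and $(xy)y=0$, so $(xy)z$ is alternating in $x,y,z$.
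Then $(xy)(zw)=((zw)x)y$ is alternating in $z,w,x$ and in $x,y$, and hence in all four variables.
Exchanging the two pairs is an even permutation, but it changes the sign by anticommutativity.
So $(xy)(zw)=0$ in the quotient, that is, $C^{[2]}\subset C\circ C$.
Applying this to the subalgebras $C^{[2s]}$, we see that $C^{[2s]}$ is contained in the $s$-th term of the derived series of $(C,\circ)$.

Let $\rho_x$ be right multiplication by $x$ on the unital hull of $C$.
The map $x\mapsto\rho_x$ is injective, and $\rho_{x^m}=\rho_x^m$ by Artin's theorem.
If $C$ satisfies $x^n=0$, this map identifies $(C,\circ)$ with a special Jordan algebra satisfying $x^n=0$.
Therefore
\[s_{\mathrm{alt}}(n)\leq2s_{\mathrm{Jor}}(n)\leq6\log_2n+18.\]

For the lower bounds we may assume that $n\geq3$.
We use a variant of Kuzmin's example (\cite{Kuz75}).
Let $Z$ be the quotient of $F[z_1,\dots,z_n]$ by the ideal generated by the symmetric polynomials without constant term.
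It has the classical basis consisting of the monomials $z_1^{a_1}\cdots z_n^{a_n}$ with $a_i\leq n-i$.
Let $A$ be the algebra of upper triangular $n\times n$ matrices over $Z$ whose diagonal is $(f(z_1),\dots,f(z_n))$ for some $f\in tF[t]$.
Every element of $A$ has characteristic polynomial $\lambda^n$, so $A$ satisfies $x^n=0$ by the Cayley--Hamilton theorem.
Take $J=A$.

Let $m=2^s$ be the largest power of $2$ with $3m\leq n$.
Let $x=\mathrm{diag}(z_1,\dots,z_n)$, and let $e_{ij}$ be the matrix units.
The space $J^{(s)}$ contains all $m$-th powers, so for $1\leq i\leq m$ it contains
\[(x+e_{i,i+1})^m-x^m=h_ie_{i,i+1},\qquad h_i=\sum_{a+b=m-1}z_i^az_{i+1}^b.\]
Take Jordan products of these $m$ elements in consecutive pairs, and repeat until one element is left.
After $s$ rounds we find that
\[2^{1-m}h_1\cdots h_m\,e_{1,m+1}\in J^{(2s)}.\]
The nonzero polynomial $h_1\cdots h_m$ involves only $z_1,\dots,z_{m+1}$, and its degree in each of them is at most $2m-2\leq n-(m+1)$.
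It is therefore nonzero in $Z$, and $J^{(2s)}\neq0$.
Since $6m>n$, the solvability index of $J$ is at least $2s+1\geq2\log_2n-5$.
The associative algebra $A$ is alternative, and $A^{[2s]}\supset J^{(2s)}$, so the same lower bound holds for $s_{\mathrm{alt}}(n)$.
\end{proof}

\begin{thebibliography}{ZSSS82}

\bibitem[Ami68]{Ami68}
S.~A. Amitsur, \emph{Rings with involution}, Israel J. Math. \textbf{6} (1968), 99--106.

\bibitem[Coh54]{Coh54}
P.~M. Cohn, \emph{On homomorphic images of special Jordan algebras}, Canad. J. Math. \textbf{6} (1954), 253--264.

\bibitem[DI43]{DI43}
J.~Dubnov and V.~Ivanov, \emph{Sur l'abaissement du degr\'e des polyn\^omes en affineurs}, C. R. (Doklady) Acad. Sci. URSS \textbf{41} (1943), 95--98.

\bibitem[Goe26]{Goe26}
D.~Goel, \emph{Improving Razmyslov's (1974) bound: the Nagata--Higman index is at most $n^2-2$ for $n\geq3$}, preprint (2026), arXiv:2611.26641.

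\bibitem[Hig56]{Hig56}
G.~Higman, \emph{On a conjecture of Nagata}, Proc. Cambridge Philos. Soc. \textbf{52} (1956), 1--4.

\bibitem[Kuz75]{Kuz75}
E.~N. Kuzmin, \emph{On the Nagata--Higman theorem} (Russian), Mathematical Structures, Computational Mathematics, Mathematical Modelling, Sofia, 1975, 101--107.

\bibitem[MZ88]{MZ88}
K.~McCrimmon and E.~I. Zel'manov, \emph{The structure of strongly prime quadratic Jordan algebras}, Adv. Math. \textbf{69} (1988), 133--222.

\bibitem[Nag52]{Nag52}
M.~Nagata, \emph{On the nilpotency of nil-algebras}, J. Math. Soc. Japan \textbf{4} (1952), 296--301.

\bibitem[Raz74]{Raz74}
Yu.~P. Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{38} (1974), 723--756.

\bibitem[Tay91]{Tay91}
R.~Taylor, \emph{Galois representations associated to Siegel modular forms of low weight}, Duke Math. J. \textbf{63} (1991), 281--332.

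\bibitem[Zel83]{Zel83}
E.~I. Zel'manov, \emph{Prime Jordan algebras. II}, Sibirsk. Mat. Zh. \textbf{24} (1983), no.~1, 89--104.

\bibitem[Zel89]{Zel89}
E.~I. Zel'manov, \emph{Solvability of Jordan nil algebras}, Trudy Inst. Mat. Sib. Otd. AN SSSR \textbf{16} (1989), 37--54.

\bibitem[ZS83]{ZS83}
E.~I. Zel'manov and V.~G. Skosyrskii, \emph{Special Jordan nil-algebras of bounded index}, Algebra i Logika \textbf{22} (1983), no.~6, 626--635.

\bibitem[Zhe62]{Zhe62}
K.~A. Zhevlakov, \emph{Solvability of alternative nil-rings}, Sibirsk. Mat. Zh. \textbf{3} (1962), 368--377.

\bibitem[ZSSS82]{ZSSS82}
K.~A. Zhevlakov, A.~M. Slin'ko, I.~P. Shestakov, and A.~I. Shirshov, \emph{Rings that are nearly associative}, Academic Press, New York, 1982.

\end{thebibliography}
\end{document}
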